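# A short elementary proof of Skriganov's $L_p$-discrepancy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skriganov proved that a compact connected Ahlfors $d$-regular space, in which the volume of a ball is a Lipschitz function of its radius, contains $N$-point sets of $L_p$-discrepancy $O(\sqrt{p+1}\,N^{1/2-1/(2d)})$. The known proof rests on the Gigante–Leopardi partition theorem, on dyadic cubes, and on the Marcinkiewicz–Zygmund inequality. We give a short, self-contained proof that uses none of these. For $d>1$ the partition takes one sentence: pick any unused point, grow a ball around it until it holds unused mass $1/N$, and repeat. This also removes the hypothesis of connectedness for $d>1$. A second, equally short construction treats all connected spaces, including $d=1$, where we show that connectedness cannot be dropped.

## 1. Introduction

Let $(M,\theta)$ be a compact metric space of diameter $1$ with a Borel probability measure $\mu$. For $y\in M$ and $r\in\mathbb R$, put $B(y,r)=\{x:\theta(x,y)<r\}$ and $v(y,r)=\mu(B(y,r))$. We assume Skriganov's two conditions, with positive constants $d,c_1,c_2$:

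$$c_1^{-1}r^d\le v(y,r)\le c_1r^d\qquad(y\in M,\ 0\le r\le1),\tag{A}$$

$$|v(y,r)-v(y,r')|\le c_2|r-r'|\qquad(y\in M,\ r,r'\in\mathbb R).\tag{B}$$

Together they force $d\ge1$. For an $N$-point set $X\subset M$ and a Borel probability measure $\xi$ on $\mathbb R$, define

$$D_X(y,r)=\#(X\cap B(y,r))-Nv(y,r),\qquad L_p(X,\xi)=\Big(\iint|D_X(y,r)|^p\,d\mu(y)\,d\xi(r)\Big)^{1/p}.$$

In [13], condition (B) is stated on $[0,1]$, with the convention that $B(y,r)=M$ for $r\ge1$. That is equivalent to our (B). The convention only replaces $D_X(y,1)$ by $0$, so our upper bounds hold under it too.

**Theorem.** *Assume (A) and (B). For every $N\ge1$, every $0<p<\infty$ and every $\xi$, there is an $N$-point set $X\subset M$ with*

$$L_p(X,\xi)\le\sqrt{C(p+2)}\;N^{\frac12-\frac1{2d}}$$

*in each of the following cases:*

*(a) $d>1$, with $C=5\cdot2^d\,c_1^{2-1/d}c_2/(1-2^{1-d})$;*

*(b) $M$ is connected, with $C=12\,c_1^{1/d}c_2$.*

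Since $p+2\le2(p+1)$, part (b) is Skriganov's theorem [13, Theorem 1.1] at full strength, with an explicit constant.

### Previous results

For spheres and $p=2$, the upper bound is due to Alexander and to Stolarsky [14]. Beck proved the matching lower bound for the standard measure on radii, and an $L_\infty$ upper bound with an extra factor $\sqrt{\log N}$; see [1]. Skriganov [12] treated $p=2$ on rectifiable spaces, using partitions of small average diameter. Brandolini, Chen, Colzani, Gigante and Travaglini [3] obtained bounds for all $p$ on metric measure spaces, in terms of the boundary regularity of the test sets. Skriganov [13] then proved (b), without an explicit constant. Determinantal processes give another approach on two-point homogeneous spaces [2], but that work does not cover general $M$.

The simplest proof of (b) that I know of in the literature is that of [3, 13]. It takes one random point in each cell of a partition and relies on three substantial results:

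1. The David–Christ construction of dyadic cubes [6].
2. The Gigante–Leopardi theorem [8]: for large $N$, a connected Ahlfors regular space splits into $N$ cells of equal measure and diameter $O(N^{-1/d})$. Its proof runs the spanning-tree algorithm of Feige and Schechtman [7] on the cubes. The recent extension by Voinov [15] also uses cubes and spanning trees.
3. The Marcinkiewicz–Zygmund inequality, with a constant of order $\sqrt p$.

### What is new

Our proof uses no cited result. Its tools are the intermediate value theorem, counting disjoint sets by their measure, and the inequality $\cosh t\le e^{t^2/2}$.

- **Cells need not all be small** (Lemma 2). It is enough that each ball cuts few cells. For $d>1$, greedy carving achieves this whatever centres are chosen. This gives (a), which to my knowledge is new for disconnected spaces.
- **In a connected space, small cells need only one sequence of balls** (Lemma 3). No cubes, Voronoi cells or adjacency graph are needed, and small $N$ needs no separate treatment. Lemmas 1 and 3 alone form a complete proof of Skriganov's theorem. The cells of [8] also contain balls of comparable radius, a property we neither need nor obtain.
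- **Connectedness is needed when $d=1$** (Section 4). Without it, the sharp worst-case order for $p=2$ is $\sqrt{\log N}$.

### Sources of the ideas

Lemma 1 is classical jittered sampling [1], analysed by the exponential moment method [9]. Controlling discrepancy by crossing numbers is a standard idea in combinatorial discrepancy [10]. Ball carving is a familiar way to decompose a metric space, as in [4]. Chevallier [5] greedily extracts pieces of mass $1/N$ and unequal diameters in order to bound Wasserstein distances. The separation argument in Lemma 2 resembles the analysis of nearest-neighbour tours [11]. Lemma 3 is a stripped-down form of the idea, from [7, 8], of passing rounding errors towards a root. Its final shell count is as in [3, 13].

## 2. Proof of the theorem

A *cell* is a Borel set of measure $1/N$. An *equipartition* is a family of $N$ disjoint cells; it may omit a null set. A ball *cuts* a cell if the cell meets both the ball and its complement.

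We use three immediate facts.

**(F1)** *If $E$ is Borel, $a\in M$ and $0\le t\le\mu(E)$, then $\mu(E\cap B(a,\rho))=t$ for some $\rho\in[0,1]$.* Indeed, by (B) this measure runs continuously from $0$ to $\mu(E)$.

**(F2)** *The shell $\{x:|\theta(x,y)-r|<w\}$ has measure at most $2c_2w$.* This follows from (B).

**(F3)** *If $B(y,r)$ cuts a cell contained in $B(a,\rho)$, then $|\theta(a,y)-r|<\rho$.* This is the triangle inequality.

### Sampling

**Lemma 1.** *Let $K>0$, and suppose that every ball cuts at most $K$ cells of some equipartition. Then for every $p$ and $\xi$, some $N$-point set $X$ has $L_p(X,\xi)\le\sqrt{(p+2)K}$.*

*Proof.* Let $P_1,\dots,P_N$ be the cells. Choose $x_j\in P_j$ independently, with law $N\mu|_{P_j}$, and let $X=\{x_1,\dots,x_N\}$. For a fixed ball $B=B(y,r)$,

$$D:=D_X(y,r)=\sum_j\zeta_j,\qquad \zeta_j=\mathbf 1_B(x_j)-N\mu(B\cap P_j).$$

The $\zeta_j$ are independent, have mean zero and lie in $[-1,1]$. Moreover $\zeta_j=0$ unless $B$ cuts $P_j$. By convexity $e^{t\zeta_j}\le\cosh t+\zeta_j\sinh t$, so $\mathbb E e^{t\zeta_j}\le e^{t^2/2}$ for all real $t$. Hence $\mathbb Ee^{t|D|}\le2e^{Kt^2/2}$.

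Put $q=p+2$ and $t=\sqrt{q/K}$. The inequality $u\le e^{u-1}$, applied to $u=t|D|/q$, gives

$$\mathbb E|D|^q\le(q/t)^qe^{-q}\,\mathbb Ee^{t|D|}\le2e^{-q/2}(qK)^{q/2}\le(qK)^{q/2}.$$

Integrate over $(y,r)$. By Fubini's theorem, some $X$ has $L_q(X,\xi)\le\sqrt{qK}$. Finally $L_p\le L_q$, since $\mu\times\xi$ is a probability measure. ∎

### Greedy carving

**Lemma 2.** *If $d>1$, there is an equipartition of which every ball cuts at most $CN^{1-1/d}$ cells, with $C$ as in (a).*

*Proof.* For $j=1,\dots,N$, pick any point $a_j$ of the unused set

$$R_j=M\setminus\bigcup_{i<j}B(a_i,\rho_i),$$

and choose $\rho_j\le1$ so that $P_j=R_j\cap B(a_j,\rho_j)$ has measure $1/N$. This is possible by (F1), since $\mu(R_j)=(N-j+1)/N$. By (A), every radius is at least $s_0=(c_1N)^{-1/d}$. By construction,

$$\theta(a_i,a_j)\ge\rho_i\qquad(i<j).$$

Fix a ball $B(y,r)$ and a scale $0<s\le1$. Consider the cut cells $P_j$ with $s\le\rho_j<2s$. Their centres are at least $s$ apart, so the balls $B(a_j,s/2)$ are disjoint. By (F3), these balls lie in the shell $|\theta(\cdot,y)-r|<5s/2$. By (F2) and (A), their number is at most

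$$\frac{5c_2s}{c_1^{-1}(s/2)^d}=5\cdot2^dc_1c_2\,s^{1-d}.\tag{1}$$

Summing the geometric series over $s=s_0,2s_0,4s_0,\dots$ gives the bound. ∎

### Connected spaces

**Lemma 3.** *If $M$ is connected, there is an equipartition of which every ball cuts at most $CN^{1-1/d}$ cells, with $C$ as in (b).*

*Proof.* Let $\delta=(c_1/N)^{1/d}$. Every ball of radius $\delta$ has measure at least $1/N$, by (A) if $\delta\le1$ and trivially otherwise.

Start from any point $z_1$. As long as possible, choose $z_k$ at distance exactly $2\delta$ from the set $\{z_1,\dots,z_{k-1}\}$. The balls $S_k=B(z_k,\delta)$ are disjoint, so the process stops at some $z_n$. The continuous function $\operatorname{dist}(\cdot,\{z_1,\dots,z_n\})$ takes the value $0$ and omits the value $2\delta$. By connectedness it is less than $2\delta$ everywhere. Thus the sets $U_k=\bigcup_{i\le k}B(z_i,3\delta)$ satisfy

$$U_n=M,\qquad S_k\subset U_{k-1}\quad(2\le k\le n).$$

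For $k=n,n-1,\dots,2$ in turn, use (F1) to divide the unused part of $U_k\setminus U_{k-1}$ into cells, discarding null sets. If the last cell is short of mass, complete it with a part of $S_k$. This is possible because $S_k$ has measure at least $1/N$, is disjoint from $U_k\setminus U_{k-1}$, and is still unused. Indeed, each earlier stage $l>k$ used only points of $S_l$ and points outside $U_{l-1}\supset S_k$. What remains at the end lies in $U_1$, and its measure is a multiple of $1/N$. Divide it into cells too.

Each cell lies in some $B(z_k,3\delta)$. By (F3), the cells cut by $B(y,r)$ lie in the shell $|\theta(\cdot,y)-r|<6\delta$. By (F2), there are at most $12c_2\delta N=CN^{1-1/d}$ of them. ∎

Lemmas 1 and 2 give (a), and Lemmas 1 and 3 give (b). **The theorem is proved.**

## 3. Manifolds and the $L_\infty$ bound

For completeness, we derive the two consequences stated in [13].

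**Riemannian manifolds.** *The theorem applies to every closed connected Riemannian $d$-manifold, with normalized distance and volume.*

*Proof.* Every point $x$ equals $\exp_y u$ for some $u$ with $|u|=\theta(x,y)\le1$. By compactness, the Jacobian of $\exp_y$ is bounded on $|u|\le1$, uniformly in $y$. Hence

$$\mu\{x:r\le\theta(x,y)\le s\}\le c\,(s^d-r^d)\qquad(0\le r\le s\le1).$$

This gives (B) and the upper bound in (A). There is also an $r_0>0$ such that every $\exp_y$ is injective on $|u|<r_0$, with Jacobian at least $1/2$. This gives the lower bound in (A) for $r\le r_0$. Monotonicity of $v$ extends it to $r\le1$. ∎

**The case $p=\infty$.** *In either case of the theorem, for every $N\ge2$ there is an $N$-point set $X$ with*

$$\sup_{y,r}|D_X(y,r)|\le C'N^{\frac12-\frac1{2d}}\sqrt{\log N},$$

*where $C'$ depends only on $c_1,c_2,d$.*

*Proof.* Let $h=1/N$ and $p=\log(5c_1N^{d+1})$, and let $\xi$ be uniform on $[-2,3]$. Take $X$ from the theorem. Since $D_X$ vanishes for $r\notin[0,1]$, fix $y\in M$ and $r\in[0,1]$. Let $y'\in B(y,h)$.

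- If $r+h\le r'\le r+2h$, then $B(y,r)\subset B(y',r')\subset B(y,r+3h)$. So $D_X(y',r')\ge D_X(y,r)-3c_2$.
- If $r-2h\le r'\le r-h$, then $B(y,r-3h)\subset B(y',r')\subset B(y,r)$. So $D_X(y',r')\le D_X(y,r)+3c_2$.

Whatever the sign of $D_X(y,r)$, we get $|D_X|\ge|D_X(y,r)|-3c_2$ on a set of $(\mu\times\xi)$-measure at least $h^{d+1}/(5c_1)=e^{-p}$. Therefore $|D_X(y,r)|\le3c_2+e\,L_p(X,\xi)$. ∎

## 4. Connectedness cannot be dropped when $d=1$

This section is not needed for the theorem. It explains why Lemma 2 cannot cover the endpoint.

For $d=1$, the bound (1) equals $10c_1c_2$ at each of at most $\log_2(2c_1N)$ scales. So greedy carving gives, without connectedness,

$$L_p(X,\xi)\le\sqrt{10c_1c_2(p+2)\log_2(2c_1N)}.$$

This order in $N$ is attained.

**Proposition.** *Let $M=\{0,1\}^{\mathbb N}$, with the fair-coin measure and the metric $\theta(x,y)=\sum_{i\ge1}2^{-i}|x_i-y_i|$. Then (A) and (B) hold with $d=c_1=c_2=1$. If $\xi$ is uniform on $[0,1]$ and $N=(4^m-1)/3$, then every $N$-point set $X$ has $L_2(X,\xi)^2\ge m/72$.*

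*Proof.* For fixed $y$ and random $x$, the distance $\theta(x,y)$ is uniform on $[0,1]$. So $v(y,r)=r$ on $[0,1]$, which gives (A) and (B).

We now argue as in Stolarsky's invariance principle [12, 14]. The signed measure $\sigma=\sum_{x\in X}\delta_x-N\mu$ has total mass zero. Hence every ball $B$ satisfies

$$\sigma(B)^2=-\tfrac12\iint|\mathbf 1_B(x)-\mathbf 1_B(x')|\,d\sigma(x)\,d\sigma(x').$$

Integrating over balls gives

$$L_2(X,\xi)^2=-\tfrac12\iint\kappa\,d\sigma\,d\sigma,\qquad\kappa(x,x')=\int|\theta(x,y)-\theta(x',y)|\,d\mu(y).$$

Suppose that $x$ and $x'$ first differ at digit $k$. For random $y$, the difference $\theta(x,y)-\theta(x',y)$ equals $\sum_{i:\,x_i\ne x_i'}\pm2^{-i}$, with independent fair signs. The first term is at least as large in absolute value as the rest of the sum, and the rest has mean zero. Hence

$$\kappa(x,x')=2^{-k}=\sum_{l\ge k}2^{-l-1}.$$

Let $\mathcal Q_l$ be the family of $2^l$ cylinders obtained by fixing the first $l$ digits. The points $x,x'$ lie in different members of $\mathcal Q_l$ exactly when $l\ge k$. Using $\sigma(M)=0$ again, we obtain

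$$L_2(X,\xi)^2=\frac14\sum_{l\ge1}2^{-l}\sum_{Q\in\mathcal Q_l}\sigma(Q)^2.$$

For $1\le l\le2m$ and $Q\in\mathcal Q_l$, the number $N\mu(Q)=(2^{2m-l}-2^{-l})/3$ is at distance at least $1/6$ from the integers. So $|\sigma(Q)|\ge1/6$, and $L_2(X,\xi)^2\ge 2m/(4\cdot36)=m/72$. ∎

## References

1. J. Beck and W. W. L. Chen, *Irregularities of Distribution*, Cambridge University Press, 1987.
2. C. Beltrán, U. Etayo, G. Gigante, P. R. López-Gómez and R. W. Matzke, *Discrepancy of determinantal point processes on compact, connected two-point homogeneous spaces*, arXiv:2605.22295.
3. L. Brandolini, W. W. L. Chen, L. Colzani, G. Gigante and G. Travaglini, *Discrepancy and numerical integration on metric measure spaces*, J. Geom. Anal. 29 (2019); arXiv:1308.6775.
4. G. Călinescu, H. Karloff and Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005).
5. J. Chevallier, *Uniform decomposition of probability measures: quantization, classification, rate of convergence*, arXiv:1801.02871.
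6. M. Christ, *A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral*, Colloq. Math. 60/61 (1990).
7. U. Feige and G. Schechtman, *On the optimality of the random hyperplane rounding technique for MAX CUT*, Random Structures Algorithms 20 (2002).
8. G. Gigante and P. Leopardi, *Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces*, Discrete Comput. Geom. 57 (2017); arXiv:1510.05236.
9. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
10. J. Matoušek, *Geometric Discrepancy*, Springer, 1999.
11. D. J. Rosenkrantz, R. E. Stearns and P. M. Lewis II, *An analysis of several heuristics for the traveling salesman problem*, SIAM J. Comput. 6 (1977).
12. M. M. Skriganov, *Point distributions in compact metric spaces*, Mathematika 63 (2017); arXiv:1512.00364.
13. M. M. Skriganov, *Bounds for $L_p$-discrepancies of point distributions in compact metric measure spaces*, arXiv:1802.01577.
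14. K. B. Stolarsky, *Sums of distances between points on a sphere. II*, Proc. Amer. Math. Soc. 41 (1973).
15. G. Voinov, *Optimal-diameter partitions into regions of prescribed measure*, arXiv:2609.23867.
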